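\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\ch}{ch}

\newcounter{claims}
\newcommand{\claim}[2]{\refstepcounter{claims}\label{#1}\par\medskip
\noindent{\bf(\theclaims)}~~{\em #2}\par\medskip}
\newcommand{\refclaim}[1]{(\ref{#1})}

\title{$3$-choosability of planar graphs with distant triangles and no $5$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $3$-choosable if it has a proper coloring from any lists of size
three. We show that a planar graph without $5$-cycles is $3$-choosable whenever
its triangles are pairwise at distance at least three. Nothing is assumed about
$4$-cycles, and distance one is known to be insufficient. More generally,
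$5$-cycles may be present, provided that they share no edge with other cycles of
length at most five and keep the same distance from the triangles. This gives a
list version of the Bordeaux variant of Havel's problem.
\end{abstract}

\section{Introduction}

Our graphs are finite and have no loops or parallel edges. Suppose that each
vertex $v$ of a graph $G$ is given a set $L(v)$ of colors, its \emph{list}. An
\emph{$L$-coloring} is a proper coloring in which each vertex uses a color from
its list. Following Vizing~\cite{vizing} and Erd\H{o}s, Rubin and
Taylor~\cite{ert}, we call $G$ \emph{$k$-choosable} if it has an $L$-coloring
whenever all lists have at least $k$ colors. The \emph{distance} between two
subgraphs is the least number of edges of a path from one to the other.

Gr\"otzsch~\cite{grotzsch} proved that planar graphs without triangles are
$3$-colorable, and Havel~\cite{havel} asked whether triangles can be allowed if
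they are far apart. Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt} showed that they
can, with an enormous distance. Small distances are known to suffice when
$5$-cycles are excluded, which is the so-called Bordeaux variant of the problem.
Here Borodin and Raspaud~\cite{br} obtained distance four, Borodin and
Glebov~\cite{bg1} and Xu~\cite{xu} distance three, and Borodin and
Glebov~\cite{bg2} distance two.

For lists, some further assumption is unavoidable, because Voigt~\cite{voigt}
constructed a triangle-free planar graph that is not $3$-choosable. There are two
classical positive results. Planar bipartite graphs are $3$-choosable by a theorem
of Alon and Tarsi~\cite{at}, and planar graphs of girth at least five by a theorem
of Thomassen~\cite{thomassen}. Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski~\cite{dls}
extended the latter to triangle-free planar graphs in which no $4$-cycle shares an
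edge with another cycle of length four or five.

The known list versions of Havel's problem follow Thomassen's theorem in
restricting the even cycles. Dvo\v{r}\'ak~\cite{dvorak} proved that a planar graph
is $3$-choosable if its cycles of length at most four are pairwise at distance at
least $26$. For planar graphs with neither $4$-cycles nor $5$-cycles, Montassier,
Raspaud and Wang~\cite{mrw} showed that distance four between the triangles
suffices, and Yin and Yu~\cite{yy} lowered it to three. The other results of this
kind, tabulated by Rao and Wang~\cite{rw}, also forbid $4$-cycles or $6$-cycles. We
show that the even cycles need not be restricted at all.

\begin{theorem}\label{thm-main}
Let $G$ be a planar graph without $5$-cycles. If any two triangles of $G$ are at
distance at least three, then $G$ is $3$-choosable.
\end{theorem}

This contains the $3$-choosability of planar bipartite graphs, the coloring
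theorems of~\cite{br,bg1,xu}, and the two results for graphs without $4$-cycles
and $5$-cycles just quoted. The distance is within one of the optimum, since there
is a planar graph with no $5$-cycles and with pairwise disjoint triangles that is
not $3$-choosable~\cite{mrw}.

Our argument tolerates many $5$-cycles, and often also triangles at distance two.
A \emph{short odd cycle} is a cycle of length three or five. We call a graph
\emph{admissible} if
\begin{itemize}
\item[(A1)] every triangle is at distance at least two from every other short odd
cycle;
\item[(A2)] no $5$-cycle shares an edge with another cycle of length at most five;
and
\item[(A3)] no $6$-cycle shares an edge with a triangle and also an edge with
another short odd cycle.
\end{itemize}

\begin{theorem}\label{thm-adm}
Every admissible planar graph is $3$-choosable.
\end{theorem}

\begin{corollary}\label{cor-main}
A planar graph is $3$-choosable in each of the following cases.
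\begin{itemize}
\item[{\rm(a)}] No $5$-cycle shares an edge with another cycle of length at most
five, and every triangle is at distance at least three from every other short odd
cycle.
\item[{\rm(b)}] There are no $5$-cycles, the triangles are pairwise at distance at
least two, and either there are no $6$-cycles or there are no $7$-cycles.
\end{itemize}
\end{corollary}

For triangle-free graphs, part~(a) is the theorem of~\cite{dls} with the roles of
$4$-cycles and $5$-cycles exchanged. Part~(b) contains all the list-coloring
results for distance two in the table of~\cite{rw}, each of which forbids three
cycle lengths.

\section{Proof of Theorem~\ref{thm-adm}}

Subgraphs of admissible graphs are admissible. In an admissible graph, short odd
cycles are induced, by (A1). Moreover, an edge of a short odd cycle lies in no other
cycle of length at most five. This follows from (A1) and (A2), because a $4$-cycle
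sharing an edge with a triangle $T$ gives a $5$-cycle or a second triangle meeting
$T$.

The \emph{weight} of an edge $e$ of an admissible graph $H$ is
\[
w_H(e)=\begin{cases}
0&\text{if $e$ lies in a triangle of $H$,}\\
4/5&\text{if $e$ lies in a $5$-cycle of $H$,}\\
1&\text{otherwise.}
\end{cases}
\]
The weight of a walk is the sum of the weights of its edges, counted with
multiplicity, and the weight of a face is the weight of its facial walk. Weights
depend on $H$, and can only increase when we pass to a subgraph.

\begin{lemma}\label{lem-weight}
In an admissible graph, cycles of length four or five have weight $4$. A longer
cycle has weight at least $24/5$, and at least $5$ if one of its edges has weight
$0$ or $1$.
\end{lemma}
\begin{proof}
Only the case of a cycle $Q$ of length at least six with an edge of weight $0$
needs an argument. If $Q$ has two edges of the same triangle, replace them by the
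third edge. This keeps the weight, and by (A1) the new cycle is not a $5$-cycle. So
we may assume that $Q$ has at most one edge of each triangle.

If $Q$ has length six, then five of its edges have weight $1$ by (A3). Otherwise,
take an edge of weight $0$. By (A1), the two edges of $Q$ before it and the two
edges after it have weight $1$. The rest of $Q$ is a path with at least two edges.
It has no edge of weight $0$, or else it has an edge of weight $1$, and so its
weight is at least $1$.
\end{proof}

For a connected plane graph $G$, let $\partial G$ be the facial walk of the outer
face. Its vertices are \emph{outer}, and the other faces are \emph{internal}. A
cycle is \emph{hollow} if no vertex is drawn inside it. An \emph{instance} is a
connected admissible plane graph $G$ with lists $L$ such that
\begin{itemize}
\item every short odd cycle is hollow (and thus bounds an internal face), and
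\item every list has at most three colors, and every vertex that is not outer has
exactly three.
\end{itemize}
Let $\delta(v)=3-|L(v)|$. For a set of vertices or a subgraph $X$, let $\delta(X)$
be the sum of $\delta$ over its vertices. The \emph{potential} of the instance is
\[
p(G,L)=4+w_G(\partial G)-2\delta(G).
\]
A connected induced subgraph $H$ of an instance is again an instance. We write
$p(H)$ for its potential with the lists $L$, computed with the weights $w_H$.

A graph is \emph{critical} for given lists if it cannot be colored from them, but
all its proper induced subgraphs can. Every graph that cannot be colored has a
critical induced subgraph. A critical graph is connected, and each of its vertices
$v$ has degree at least $|L(v)|$. We derive Theorem~\ref{thm-adm} from the following
inequality.

\begin{theorem}\label{thm-gen}
Every critical instance $(G,L)$ satisfies $p(G,L)\le-2$.
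\end{theorem}

Equality holds for a single vertex with an empty list. It also holds for a triangle
or a $5$-cycle whose vertices all have the same list of size two, and these two
examples dictate the weights. Note that the theorem implies that an instance with
$\delta(G)\le2$ is colorable, because all its connected induced subgraphs have
nonnegative potential.

The idea of allowing shorter lists on the outer face is due to
Thomassen~\cite{thomassen}. Inequalities for list-critical plane graphs were proved
by Dvo\v{r}\'ak and Kawarabayashi~\cite{dk} and by Postle and Thomas~\cite{pt}. Our
way of bounding the potential of subgraphs (Lemma~\ref{lem-gap}) adapts the
potential method of Kostochka and Yancey~\cite{ky}. We do not use any results of
these papers.

Let $(G,L)$ be a critical instance, and let $A$ be a connected induced subgraph
that contains an outer vertex. Suppose that we are given an $L$-coloring of $A$.
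Define lists $L'$ on $G-V(A)$ by deleting from each list the colors of the neighbors
in $A$. Then $G-V(A)$ has an induced subgraph $B$ that is critical for $L'$, which
we call an \emph{obstruction} to the coloring of $A$. Since $G$ is critical, some
edge joins $A$ and $B$. Since $A$ is drawn in the outer face of $B$, the pair
$(B,L')$ is an instance.

The \emph{value} of an internal face $f$ of an instance $G$ is
\[
\val_G(f)=\begin{cases}
1&\text{if $f$ is bounded by a triangle,}\\
7/5&\text{if $f$ is bounded by a $5$-cycle,}\\
w_G(f)-4&\text{otherwise.}
\end{cases}
\]
The boundary of $f$ contains a cycle enclosing $f$, and triangles are hollow. Hence
values are nonnegative by Lemma~\ref{lem-weight}.

\begin{lemma}\label{lem-join}
Suppose that the vertex set of an instance $G$ is partitioned into two sets inducing
connected subgraphs $A$ and $B$, each drawn in the outer face of the other. Let $j$
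be the number of edges between $A$ and $B$. Call an internal face of $G$ \emph{new}
if it is a face of neither $A$ nor $B$. Then
\[
p(G)\le p(A)+p(B)-2j-\sum_{f\text{ new}}\val_G(f).
\]
\end{lemma}
\begin{proof}
For an internal face $f$, let $\ch_G(f)=2$ if $f$ is bounded by a short odd cycle,
and $\ch_G(f)=w_G(f)-4$ otherwise. With $|\cdot|$ denoting length, Euler's formula
gives
\[
4|V(G)|-2|E(G)|=4+|\partial G|+\sum_{f\text{ internal}}(|f|-4).
\]
Replace length by weight in $\partial G$ and in the internal faces not bounded by
short odd cycles. Each edge of a short odd cycle appears exactly once in these
walks. The right side thus loses $3$ for each triangle and $1$ for each $5$-cycle.
We restore this by raising the term of the corresponding face from $-1$ or $1$ to
$2$. Therefore,
\[
p(G)=\sum_{v\in V(G)}\bigl(4-2\delta(v)\bigr)-2|E(G)|-\sum_{f\text{ internal}}\ch_G(f),
\]
and the same formula holds for $A$ and $B$.

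Every internal face of $A$ or $B$ is a face of $G$. Its $\ch$ changes only because
some of its edges lie in new faces bounded by short odd cycles. A new triangle has
just one edge inside $A$ or $B$, so it causes a total decrease of at most $1$. A new
$5$-cycle has at most three such edges, and causes a total decrease of at most
$3/5$. Since $2-1=1$ and $2-3/5=7/5$, the inequality follows.
\end{proof}

The next three lemmas are stated in the form needed for the induction. The first one
deals with separating cycles.

\begin{lemma}\label{lem-cycle}
Let $G$ be an admissible plane graph that is critical for lists $L$, and suppose that
Theorem~\ref{thm-gen} holds for instances with fewer vertices than $G$. Let $Q$ be a
cycle that is not hollow. Suppose that the vertices inside $Q$ have lists of size
three, and that all short odd cycles other than $Q$ in the closed disk bounded by
$Q$ are hollow. Then $w_G(Q)\ge6$.
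\end{lemma}
\begin{proof}
Color all vertices that are not inside $Q$, and delete their colors from the lists
of their neighbors. Some induced subgraph $B$ inside $Q$ is critical for the
resulting lists $L'$, and $(B,L')$ is an instance. If $j$ edges join $B$ to $Q$, then
\[
4+w_B(\partial B)-2j\le p(B,L')\le-2.
\]
These edges do not all have the same end $q$ in $Q$. Otherwise, $B$ together with
$q$, where the list of $q$ consists of its color and $B$ has the lists $L$, would be
a non-colorable instance with $\delta=2$.

In the plane graph formed by $Q$, $B$ and these $j$ edges, there are $j$ faces
inside $Q$ and outside $B$. Say that $t$ of them are triangles. Each such triangle
uses two of the $j$ edges, and these have weight $0$ in $G$. Hence the total
$w_G$-weight of the $j$ faces is at most $w_G(Q)+w_B(\partial B)+2(j-2t)$.

Each of the other $j-t$ faces is enclosed by a cycle in its boundary. This cycle is
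not $Q$, by the first paragraph, and it is not a triangle, as triangles other than
$Q$ are hollow. So the face has weight at least $4$. It follows that
$w_G(Q)\ge 2j-w_B(\partial B)\ge6$.
\end{proof}

We mostly use the lemma in the following way. Let $G$ be a critical instance such
that Theorem~\ref{thm-gen} holds for instances with fewer vertices, and let $F$ be an
internal face of a connected induced subgraph $H$. Then
\begin{equation}\label{eq-face}
\parbox{0.84\textwidth}{either $F$ is a face of $G$ and $\val_H(F)\ge\val_G(F)$, or
a vertex of $G$ is drawn in $F$ and $\val_H(F)\ge2$.}\tag{F}
\end{equation}

Let $H$ be a connected induced subgraph of an instance $G$. Let $k(H)$ be the number
of components of $G-V(H)$ that contain an outer vertex of $G$. By planarity,
$k(H)\ge2$ whenever four vertices appear along $\partial G$ alternately inside and
outside $H$. Let $\out(H)$ be the total value of the internal faces of $G$ that are
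incident with a vertex of $H$ and lie in the outer face of $H$.

\begin{lemma}\label{lem-gap}
Let $G$ be a critical instance, and suppose that Theorem~\ref{thm-gen} holds for
instances with fewer vertices. If a connected induced subgraph $H$ contains an outer
vertex of $G$, then
\[
p(H)\ge p(G)+2k(H)+\min(2,\out(H)).
\]
\end{lemma}
\begin{proof}
For a connected induced subgraph $J$, let $J^+$ be the subgraph induced by $J$ and
all vertices drawn in its internal faces. The outer walk stays the same, its weight
does not increase, and the added vertices have $\delta=0$. Thus $p(J^+)\le p(J)$.

Let $H_0=H^+$. As long as $H_i\ne G$, color $H_i$ and take an obstruction $B_i$, with
lists $L_i$. Let $J_i$ be the subgraph induced by $V(H_i)\cup V(B_i)$, and let
$H_{i+1}=J_i^+$. If $j_i$ edges join $H_i$ and $B_i$, then
$p(B_i)-2j_i\le p(B_i,L_i)\le-2$. The graph $B_i$ lies in the outer face of $H_i$, so
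Lemma~\ref{lem-join} gives
\[
p(H_{i+1})\le p(J_i)\le p(H_i)-2-\sum_{F\text{ new in }J_i}\val_{J_i}(F).
\]
The process ends with $G$. Every outer vertex of $G$ outside $H$ belongs to some
$B_i$, and each $B_i$ lies in a single component of $G-V(H)$. Hence there are at
least $k(H)$ steps.

Consider a face $f$ counted in $\out(H)$, and take the least $i$ such that $f$ is
contained in an internal face $F$ of $J_i$. By the choice of $i$, the face $F$ is not
a face of $H_i$. It is not a face of $B_i$ either, since $f$ is incident with a
vertex of $H$. So $F$ is new. By \eqref{eq-face}, either $F=f$ and it contributes at
least $\val_G(f)$, or it contributes at least $2$. The new faces of all steps
therefore have total value at least $\min(2,\out(H))$.
\end{proof}

For a vertex $z$ of an instance $G$, let $h_G(z)$ be the total value of the internal
faces incident with $z$.

\begin{lemma}\label{lem-vertex}
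Let $(G,L)$ be a critical instance, and suppose that Theorem~\ref{thm-gen} holds for
instances with fewer vertices. Color an outer vertex $z$ by a color $c\in L(z)$, and
let $(H,L')$ be an obstruction. Let $\widehat H$ be the subgraph induced by
$V(H)\cup\{z\}$, and let $s$ be the number of neighbors $y\in V(H)$ of $z$ with
$c\notin L(y)$. Put
\[
g=\min(2,\out(\widehat H))+\sum_F\val_{\widehat H}(F),
\]
where $F$ ranges over the internal faces of $\widehat H$ incident with $z$. Then $H$
contains an outer vertex of $G$, we have $g\ge\min(2,h_G(z))$, and
\[
p(G)+2\bigl(k(\widehat H)+s+\delta(z)\bigr)+g\le p(H,L')+4\le2.
\]
\end{lemma}
\begin{proof}
Suppose that $z$ has $j$ neighbors in $H$. Then $p(H,L')=p(H)-2(j-s)$.
Lemma~\ref{lem-join}, applied to $H$ and the single vertex $z$, gives
\[
p(H,L')\ge p(\widehat H)-4+2\delta(z)+2s+\sum_F\val_{\widehat H}(F).
\]
Together with Lemma~\ref{lem-gap} and $p(H,L')\le-2$, this yields the stated
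inequalities. If $H$ had no outer vertex of $G$, then
$p(\widehat H)\ge4-2\delta(z)$ would give $p(H,L')\ge0$, a contradiction. Finally,
each internal face of $G$ incident with $z$ is counted in $\out(\widehat H)$ or is
contained in one of the faces $F$. Hence $g\ge\min(2,h_G(z))$ by \eqref{eq-face}.
\end{proof}

\begin{corollary}\label{cor-two}
Let $(G,L)$ be as in Lemma~\ref{lem-vertex}, and let $yzy'$ be a subwalk of
$\partial G$ with $y\ne y'$. If some color of $L(z)$ belongs to neither $L(y)$ nor
$L(y')$, then $p(G)\le-2-\min(2,h_G(z))$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem-vertex} with this color. Each of $y$ and $y'$ that lies in $H$
is counted in $s$. If one of them is outside $H$, then $k(\widehat H)\ge1$. If both
are, then $k(\widehat H)\ge2$, because $\widehat H$ contains $z$ and another outer
vertex. In all cases, $k(\widehat H)+s\ge2$.
\end{proof}

Here is the plan of the proof of Theorem~\ref{thm-gen}. In a smallest counterexample,
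Lemma~\ref{lem-vertex} shows that the vertices with lists of size two stay away from
the short odd cycles and are almost surrounded by $4$-faces. Counting along the outer
cycle gives such a vertex $z$ in a favorable position. We then give all neighbors of
$z$ the same color, which is a local form of the kernel argument for bipartite graphs
(see~\cite{at}). Each $4$-face at $z$ saves a color, and this gives a contradiction
unless $z$ lies on a $6$-face adjacent to a short odd cycle. That last case is
settled by two applications of Corollary~\ref{cor-two}.

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
Let $(G,L)$ be a critical instance with $p(G)>-2$ and with as few vertices as
possible. The results above apply to $G$ and to all smaller critical instances. A
critical instance with one vertex has potential $-2$, so $G$ has at least two outer
vertices. Lemma~\ref{lem-gap}, applied to a single outer vertex $z$, gives
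$4-2\delta(z)\ge p(G)+2>0$. Hence all lists have size two or three, and $G$ has
minimum degree at least two. We call a vertex \emph{small} if its list has size two.
All small vertices are outer, and every vertex of degree two is small.

\claim{cl-conn}{The graph $G$ is $2$-connected.}

Suppose that $G=G_1\cup G_2$, where $G_1$ and $G_2$ are connected proper induced
subgraphs whose only common vertex is $z$. Assume first that $G_2-z$ contains no
outer vertex of $G$. Color $G_1$, and reduce the list of $z$ to its color. This makes
$G_2$ an instance with $\delta=2$. It is colorable by the minimality of $G$, a
contradiction.

So both $G_1-z$ and $G_2-z$ contain outer vertices of $G$, and then $z$ is outer as
well. By Lemma~\ref{lem-gap}, every connected induced subgraph of $G_i$ containing
$z$ has positive potential. Deleting one color from $L(z)$ lowers this potential by
$2$, so it stays above $-2$. The induced subgraphs avoiding $z$ are colorable. Hence
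$G_i$ remains colorable after any one color is deleted from $L(z)$. It follows that
at least two colors of $L(z)$ extend to $G_1$, and at least two extend to $G_2$. Some
color extends to both, a contradiction. This proves \refclaim{cl-conn}.

\medskip
Consequently, all faces of $G$ are bounded by cycles. Let $C$ be the outer one.

\claim{cl-small}{If $z\in V(C)$ is small or has a small neighbor, then $h_G(z)<2$. If
$z$ is small, then $L(z)\subseteq L(y)$ for every neighbor $y$ of $z$.}

Since $p(G)>-2$, for each $c\in L(z)$ Lemma~\ref{lem-vertex} gives
\[
2\bigl(k(\widehat H)+s+\delta(z)\bigr)+g<4.
\]
If $z$ is small, then $k(\widehat H)=s=0$ and $g<2$, and so $h_G(z)<2$. In this case
$\widehat H$ contains $C$. A neighbor $y$ of $z$ with $c\notin L(y)$ would not belong
to $H$, and would thus be drawn in an internal face of $\widehat H$ incident with
$z$. By \eqref{eq-face}, this contradicts $g<2$.

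If $z$ is not small but has a small neighbor $y$, choose $c\in L(z)\setminus L(y)$.
Then $s\ge1$ or $k(\widehat H)\ge1$, according to whether $y$ belongs to $H$ or not.
Again $g<2$, and so $h_G(z)<2$. This proves \refclaim{cl-small}.

\claim{cl-odd}{If $z\in V(C)$ is small or has a small neighbor, then $z$ lies in no
short odd cycle.}

Suppose that $z$ lies in a short odd cycle $Z$. If $G=Z$, then all vertices are small
and $p(G)=-2$. So $G\ne Z$. If $z$ has degree two, follow $Z$ from $z$ to the first
vertex of degree at least three. This vertex belongs to $C$ and has a small neighbor.
Hence we may assume that $z$ has degree at least three.

Since $Z$ bounds a face, one of its two edges at $z$ is not in $C$. The face on the
other side of this edge is internal and has length at least six. By
Lemma~\ref{lem-weight}, its value is at least $1$ if $Z$ is a triangle, and at least
$4/5$ if $Z$ is a $5$-cycle. Adding the value of the face bounded by $Z$, we get
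$h_G(z)\ge2$, contrary to \refclaim{cl-small}. This proves \refclaim{cl-odd}.

\claim{cl-path}{The cycle $C$ contains a path $xzvu$ such that $x$ and $z$ are small,
and at least one of $v$ and $u$ is small.}

By Lemma~\ref{lem-vertex} we have $p(G)\le2$, and thus
\[
\sum_{ab\in E(C)}\bigl(w_G(ab)-\delta(a)-\delta(b)\bigr)=p(G)-4<0.
\]
By \refclaim{cl-odd}, an edge with a small end has weight $1$. So the term of an edge
is $-1$ if both its ends are small, and is nonnegative otherwise. In particular $C$
has a small vertex, and by \refclaim{cl-odd} it is not a triangle.

Orient $C$. Suppose that each edge $xz$ with both ends small is followed by two
vertices $v$ and $u$ that are not small. Then $v$ lies in no short odd cycle by
\refclaim{cl-odd}, so the term of $vu$ is $1$. Different edges $xz$ give different
edges $vu$, and the sum is nonnegative. This contradiction proves \refclaim{cl-path}.

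\medskip
Fix such a path $xzvu$. If $v$ is small, let $v^*=v$ and let $c$ be any color of
$L(z)$. Otherwise, let $v^*=u$. In the latter case $L(z)\ne L(u)$, as otherwise
Corollary~\ref{cor-two} applied to $zvu$ would give $p(G)\le-2$; we then choose
$c\in L(z)\setminus L(u)$.

By \refclaim{cl-odd}, the neighbors of $z$ form an independent set, all edges at $z$
have weight $1$, and every internal face at $z$ has length four or at least six. A
face of the second kind has value at least $1$ by Lemma~\ref{lem-weight}. By
\refclaim{cl-small}, there is at most one such face. If it exists, we denote it by
$f$.

\claim{cl-hex}{The face $f$ exists and is bounded by a $6$-cycle $zyaba'y'$ with
$c\notin L(b)$. Moreover, each of $a$ and $a'$ is small or has $c$ in its list.}

By \refclaim{cl-small}, we can color all neighbors of $z$ by $c$, and $z$ by the
other color of its list. Let $(H,L')$ be an obstruction to this coloring. Let $Y$ be
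the set of neighbors of $z$ that have a neighbor in $H$, and let $m=|Y|\ge1$. Let $S$
be the star induced by $Y\cup\{z\}$, and let $\widehat H$ be the subgraph induced by
$V(H)\cup V(S)$. We have $p(S)=2+2m-2\delta(Y)$.

Let $j$ be the number of edges between $Y$ and $H$. Among the vertices of $H$ with a
neighbor in $Y$, suppose that $n$ have $c$ in their lists $L$ and $s$ do not. Then
$p(H,L')=p(H)-2n$, and Lemma~\ref{lem-join} applied to $H$ and $S$ gives
\[
p(H,L')\ge p(\widehat H)-2-2m+2\delta(Y)+2(j-n)+\sum_{F\text{ new}}\val_{\widehat H}(F).
\]

The graph $\widehat H-z$ is connected, and $z$ is an outer vertex of $\widehat H$.
Hence $z$ is incident with exactly $m-1$ internal faces of $\widehat H$. All of them
are new, and they lie between consecutive elements of $Y$ in the linear order around
$z$ that starts at the outer face. Suppose that $q$ of them are $4$-faces of $G$. In
each of these, the vertex opposite to $z$ belongs to $H$. A vertex that plays this
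role in $i\ge1$ faces has at least $i+1$ neighbors in $Y$. Therefore $j-n\ge s+q$. By
\eqref{eq-face}, each of the other $m-1-q$ faces has value at least $2$ in
$\widehat H$, with the possible exception of $f$.

If $f$ exists, is a face of $\widehat H$ and has $\val_{\widehat H}(f)<2$, put
$\varepsilon=2-\val_{\widehat H}(f)$. Otherwise, put $\varepsilon=0$. In both cases
$0\le\varepsilon\le1$. Let $r$ be the total value in $\widehat H$ of the new faces
not incident with $z$. We obtain
\begin{equation}\label{eq-fan}
p(H,L')\ge p(\widehat H)-4+2\bigl(\delta(Y)+s\bigr)-\varepsilon+r.\tag{$*$}
\end{equation}

Next, we show that $\delta(Y)+s+k(\widehat H)\ge2$. Each of $x$ and $v^*$ that
belongs to $\widehat H$ contributes $1$ to $\delta(Y)+s$. Indeed, $x$ is a small
neighbor of $z$, and so is $v^*$ when $v^*=v$. When $v^*=u$, this vertex is not
adjacent to $z$; if it belongs to $\widehat H$, then it lies in $H$, we have
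$v\in Y$, and $u$ is counted in $s$. If exactly one of $x$ and $v^*$ is outside
$\widehat H$, then $k(\widehat H)\ge1$.

Suppose that both are outside $\widehat H$. If $\widehat H$ had no vertex of $C$
other than $z$ and possibly $v$, then $z$ would be its only small vertex. As the
edges at $z$ have weight $1$, we would get $p(\widehat H)\ge4+2-2=4$, and
\eqref{eq-fan} would give $p(H,L')\ge-1$. This contradicts the minimality of $G$. So
$\widehat H$ has a vertex on the path of $C$ between $v^*$ and $x$ that avoids $z$,
and $k(\widehat H)\ge2$.

This proves the inequality. Only small vertices were counted in $s$ in the process.
Thus, if some vertex counted in $s$ is not small, then
$\delta(Y)+s+k(\widehat H)\ge3$. By \eqref{eq-fan} and Lemma~\ref{lem-gap},
\[
-2\ge p(H,L')\ge p(G)+2\bigl(\delta(Y)+s+k(\widehat H)-2\bigr)-\varepsilon+r.
\]
Since $p(G)>-2$ and $\varepsilon\le1$, we conclude that
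\begin{itemize}
\item $\varepsilon>0$, so $f$ exists, is a face of $\widehat H$, and
$w_{\widehat H}(f)<6$;
\item $r<1$;
\item every vertex counted in $s$ is small; and
\item $p(H,L')>-3$.
\end{itemize}

No short odd cycle contains $z$. A short odd cycle of $\widehat H$ meeting $Y$ would
thus bound a new face counted in $r$, contrary to $r<1$. So all short odd cycles of
$\widehat H$ lie in $H$.

Write the boundary of $f$ as $zya\ldots a'y'$, and let $P$ be its subpath from $a$ to
$a'$ that avoids $z$. The four edges outside $P$ have weight $1$ in $\widehat H$, so
$w_{\widehat H}(P)<2$. Also, $P$ has at least two edges. If no edge of $P$ has weight
$0$ in $\widehat H$, then $P$ has exactly two edges, since $3\cdot4/5>2$.

Suppose instead that $P$ contains an edge of a triangle $T\subseteq\widehat H$. It
does not contain two edges of $T$, as their common end would have degree two in $G$
and would not be outer. If $P$ had at least three edges, then two further edges of
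$P$ would be within distance one of $T$. They would have weight $1$ by (A1), which is
impossible.

Thus $P=aba'$ in both cases, and one of its edges lies in a short odd cycle of $H$.
In particular, $a,b,a'\in V(H)$ and $h_H(b)\ge1$. The vertices $a$ and $a'$ have
neighbors in $Y$, so each of them is small or has $c$ in its list $L$.

It remains to show that $c\notin L(b)$. The vertex $b$ has no neighbor $y''$ adjacent
to $z$. Indeed, $y''=y$ would give a triangle of $\widehat H$ meeting $Y$, and
otherwise $zyaby''$ would be a $5$-cycle through $z$. Hence $L'(b)=L(b)$. The face
$f$ is contained in the outer face of $H$, so $aba'$ is a subwalk of $\partial H$.
Neither $L'(a)$ nor $L'(a')$ contains $c$. If $c\in L(b)$, then
Corollary~\ref{cor-two} applied to $(H,L')$ gives $p(H,L')\le-3$, a contradiction.
This proves \refclaim{cl-hex}.

\medskip
Finally, we use the color $c$ on $z$ itself. Let $(H_1,L_1)$ be an obstruction to
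this coloring of $z$, and let $\widehat H_1$ and $g$ be as in
Lemma~\ref{lem-vertex}. Since $\delta(z)=1$, the lemma gives
\[
-2\ge p(H_1,L_1)\ge p(G)-2+2k(\widehat H_1)+g.
\]
As $h_G(z)\ge\val_G(f)\ge1$, we have $g\ge1$. It follows that $p(H_1,L_1)>-3$, that
$k(\widehat H_1)=0$, and that $g<2$.

So $\widehat H_1$ contains $C$, and $f$ is contained in an internal face of
$\widehat H_1$ incident with $z$. This face has value less than $2$. By
\eqref{eq-face} it is $f$ itself, and its weight in $\widehat H_1$ is less than six.
Hence an edge of $f$ lies in a short odd cycle $Z$ of $\widehat H_1$. By
\refclaim{cl-odd} we have $z\notin V(Z)$. Thus $Z\subseteq H_1$, and $Z$ contains $a$
or $a'$. By symmetry, let $a\in V(Z)$, so that $h_{H_1}(a)\ge1$.

The vertex $a$ is not small by \refclaim{cl-odd}, so $c\in L(a)$ by
\refclaim{cl-hex}. As $a$ is not adjacent to $z$, we have $c\in L_1(a)$. On the other
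hand, $c\notin L_1(y)$ because $y$ is adjacent to $z$, and $c\notin L_1(b)$ by
\refclaim{cl-hex}. The face $f$ is contained in the outer face of $H_1$, so $yab$ is
a subwalk of $\partial H_1$. Corollary~\ref{cor-two} gives $p(H_1,L_1)\le-3$. This
contradiction completes the proof.
\end{proof}

\section{Concluding remarks}

To obtain Theorem~\ref{thm-adm}, suppose that some admissible planar graph cannot be
colored from lists of size three. Take a critical induced subgraph $G$ and draw it in
the plane. If some short odd cycle is not hollow, choose such a cycle $Q$ bounding an
inclusion-minimal disk. Lemma~\ref{lem-cycle} gives $w_G(Q)\ge6$, whereas a short odd
cycle has weight at most $4$. So all short odd cycles are hollow, and $G$ is a
critical instance with $\delta(G)=0$. Then $p(G)\ge4$, contradicting
Theorem~\ref{thm-gen}.

Any two edges of a $6$-cycle are at distance at most two. Hence the graphs in
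Corollary~\ref{cor-main}(a) are admissible, and Theorem~\ref{thm-main} is a special
case. For part~(b), note that a $6$-cycle sharing an edge with a triangle gives a
$7$-cycle if the third vertex of the triangle is outside the $6$-cycle, and a
$5$-cycle otherwise. So (A3) holds there too.

We have not determined whether the distance in Theorem~\ref{thm-main} can be lowered
to two. This would be optimal, it would strengthen the theorem of Borodin and
Glebov~\cite{bg2}, and it would settle the question from~\cite{mrw} on the best
distance for graphs without $4$-cycles and $5$-cycles. By Theorem~\ref{thm-adm}, a
counterexample must contain a $6$-cycle with triangles on two opposite edges. Such a
cycle has weight $4$, so it contributes nothing to $h_G$, and our proof of
\refclaim{cl-odd} no longer works.

Some of the earlier results, including those of~\cite{yy,rw}, hold for
correspondence coloring, and we generalize only their consequences for lists. This
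cannot be helped, since Bernshteyn and Kostochka~\cite{bk} found a planar bipartite
graph of correspondence chromatic number four. In our proof, the names of the colors
matter when two neighbors of $z$ with the same color take only one color from their
common neighbor on a $4$-face.

Theorem~\ref{thm-adm} does not allow $5$-cycles to share edges, and so it does not
imply the theorems of Thomassen~\cite{thomassen} and Dvo\v{r}\'ak~\cite{dvorak}. It
would be interesting to combine the two directions. Is there a constant $d$ such that
a planar graph is $3$-choosable whenever its triangles are pairwise at distance at
least $d$ and no $4$-cycle shares an edge with a $5$-cycle?

\end{document}
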